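# Hermitian four-zero textures from a Δ(48) symmetry within the 2HDM-Tx: all Yukawa splittings and the minimal flavor group

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Texturized Two-Higgs Doublet Model (2HDM-Tx), two complementary Yukawa matrices add up to a Hermitian four-zero texture. A $D_4$ symmetry was recently proposed as the origin of this structure. We show that no dihedral flavor group can enforce it, because the fermions must form irreducible triplets. We then construct a model with $\Delta(48)$, Abelian shaping symmetries and generalized CP that yields the zeros, the Hermiticity and any of the fifteen splittings, without enlarging the gauge group. The vacuum alignment is exact for an open set of couplings of the most general renormalizable potential. In a renormalizable completion, both Yukawa matrices have the required form exactly at tree level. Under standard assumptions on the flavons the group is minimal: below order 48 only $S_4$ gives the texture, and only for seven splittings with a fixed phase in the $(2,3)$ entry.

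## I. Introduction

A second Higgs doublet induces flavor-changing neutral currents, whose size depends on the structure of the Yukawa matrices. The 2HDM-Tx [1] adopts the Hermitian four-zero texture [2,3],

$$
M=\frac{v_1Y_1+v_2Y_2}{\sqrt2}=\begin{pmatrix}0&d&0\\ d^*&c&b\\ 0&b^*&a\end{pmatrix},\qquad a,c\in\mathbb R,\quad b,d\in\mathbb C, \tag{1}
$$

with each of $a,b,c,d$ supplied by one doublet only. There are fifteen such splittings with $Y_1\neq0$. The choice among them fixes flavor-violating couplings such as the one behind $h\to\tau\mu$.

Arroyo-Ureña, Díaz, Díaz-Cruz and Hernández-Arellano [4] proposed that the dihedral group $D_4$ generates all fifteen. As we show in Sec. III, their assignment leaves the $(1,3)$ entries and the Hermiticity unconstrained. Two questions therefore remain:

- Which symmetry forces the zeros, the Hermiticity and the splitting at the same time?
- How small can it be?

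Earlier work provides parts of an answer. Abelian symmetries can place zeros anywhere but cannot make a matrix Hermitian [5]. Non-invertible selection rules place zeros with fewer scalars [6]. Hermiticity is usually derived from parity in a left-right gauge theory, as Xing and Zhao do for this texture [3]. A modular $S_3$ model with three doublets reaches Eq. (1) after relations among its parameters are imposed [7]. Masiero and Yanagida obtained Hermitian matrices, without zeros, from a horizontal $SU(3)$, CP and real vacuum expectation values (VEVs) [8].

We borrow that last idea, together with a CP transformation that exchanges two families [9]. The group $\Delta(48)$ has been used for texture zeros in $SO(10)$ [10] and, with CP, for lepton mixing [11]. A quark texture with four zeros has also been obtained from $S_4$ with six doublets [12]. To our knowledge, neither a horizontal symmetry for the splittings nor a lower bound on its size has been established.

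We answer both questions, with the result shown in Table I. Section II presents the model, Sec. III the constraints on the flavor group, and Sec. IV the conclusions. The longer proofs are in the Appendix.

**Table I.** Smallest order of the non-Abelian factor, under the assumptions of Theorem 5. Cases are numbered as in Ref. [4], with the entries carried by $\Phi_1$ in parentheses.

| Cases | Fixed phases allowed | Phases of $b,d$ free |
|---|---|---|
| 1 ($dcba$), 3 ($db$), 5 ($b$), 6 ($d$), 10 ($ca$), 11 ($dca$), 12 ($cba$) | 24, $S_4$ | 48, $\Delta(48)$ |
| 2 ($dc$), 4 ($cb$), 7 ($c$), 8 ($da$), 9 ($ba$), 13 ($dba$), 14 ($a$), 15 ($dcb$) | 48, $\Delta(48)$ | 48, $\Delta(48)$ |

## II. Theoretical framework

We keep the Standard Model gauge group and conserve lepton number. In each sector $f=U,D,\ell,\nu$, the Yukawa operators are $\bar\psi_L\Phi_kY_k\psi_R$, with $\tilde\Phi_k$ for $f=U,\nu$. The $Y_k$ are polynomials in gauge-singlet scalars, the flavons.

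The theory has a compact horizontal group $G$ and possibly a generalized CP symmetry. The flavon expansion is truncated at some order. Every invariant contraction that is kept has an independent coefficient, restricted only by CP.

**Definition.** Fix the VEVs. The symmetry *enforces* a case if, in some fixed basis of $\psi_L$ and $\psi_R$:

1. for all values of the coefficients, the nonzero entries of $Y_1,Y_2$ lie where the case prescribes, and $M$ takes the form (1) after rephasing the fermions;
2. each of $a,b,c,d$ can be switched on alone.

It enforces the case *completely* if $M$ ranges over all matrices (1), so that the phases of $b$ and $d$ are also free.

### A. Fields and symmetries

The group $\Delta(48)$ is generated by the cyclic permutation of three indices and by

$$
N=\{\mathrm{diag}(\chi_1,\chi_2,\chi_3):\ \chi_i^4=1,\ \chi_1\chi_2\chi_3=1\}.
$$

These matrices define the triplet $\mathbf 3$. Replacing $\chi_i$ by $\chi_i^2$ gives a real triplet $\mathbf 3_r$. The diagonal of a product of two triplets transforms with $\chi_i^2$, and the entry $(i+1,i+2)$ with $\chi_i^{-1}$, indices being taken modulo 3. Hence

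$$
\mathbf 3\otimes\mathbf 3=\mathbf 3_r\oplus\bar{\mathbf 3}\oplus\bar{\mathbf 3}. \tag{2}
$$

For each entry $X=a,b,c,d$ we introduce a triplet $\varphi_X$ and, in each sector, two singlets $s_X^f,t_X^f$ (Table II).

**Table II.** Field assignments.

| Field | $\bar\psi_L,\ \psi_R^f$ | $\Phi_1,\Phi_2$ | $\varphi_a,\varphi_c$ | $\varphi_b,\varphi_d$ | $s^f_a,s^f_c,t^f_X$ | $s^f_b,s^f_d$ |
|---|---|---|---|---|---|---|
| $\Delta(48)$ | $\mathbf 3$ | $\mathbf 1$ | $\mathbf 3_r$, real | $\mathbf 3$ | $\mathbf 1$, real | $\mathbf 1$, complex |

Let $k(X)$ denote the doublet that is to carry $X$, and set $u_a=u_c=-1$, $u_b=u_d=i$. The Abelian shaping group has the following generators:

- **A1**, one for each $X$: $\varphi_X\to u_X\varphi_X$, and $s_X^f\to u_X^{-1}s_X^f$ for all $f$.
- **A2**, one for each $X$ and $f$: $s_X^f$ and $t_X^f$ change sign.
- **A3**, one for each $f$: $\psi_R^f$ and the four $t_X^f$ change sign.
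- **A4**: $\Phi_2$ and all $t_X^f$ with $k(X)=2$ change sign.

The fifteen cases differ only in the A4 parities of the $t_X^f$.

CP conjugates every field and exchanges components 2 and 3 of every triplet. This is consistent with $\Delta(48)$, since it preserves $N$ and inverts the cyclic permutation. The fermions will couple to the combinations

$$
O_X^f=\varphi_X\,s_X^f\,t_X^f .
$$

### B. Scalar potential

Cross-couplings between flavons generally spoil their alignment. Here the renormalizable potential has accidental symmetries that prevent this, a strategy also used in Ref. [13]. As shown in Appendix A, it is invariant under $\varphi_X\to u_X\varphi_X$ for each $X$ alone. It is also invariant under a sign change of any one singlet, or of $\Phi_2$.

**Theorem 1.** *On a nonempty open set of couplings of the most general renormalizable potential, the global minimum satisfies, up to symmetry,*

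$$
\langle\varphi_b\rangle\propto(1,0,0),\qquad \langle\varphi_c\rangle\propto(0,1,0),\qquad \langle\varphi_a\rangle,\langle\varphi_d\rangle\propto(0,0,1). \tag{3}
$$

*All flavon multiplets have nonzero VEVs, $\langle O^f_{b,1}\rangle^2$ is real, and $v_2/v_1$ is real.*

The proof is in Appendix B.

### C. Yukawa Lagrangian

The lowest allowed operators contain three flavons (Appendix A). Omitting the label $f$, their complete list is

$$
\begin{aligned}
-\mathcal L_Y=\frac1{\Lambda^3}\sum_{i=1}^3\Big[&\sum_{X=a,c}y_X\,\bar\psi_{Li}\Phi_{k(X)}\psi_{Ri}\,O_{X,i}\\
+&\sum_{X=b,d}\big(y_X\,\bar\psi_{L,i+1}\Phi_{k(X)}\psi_{R,i+2}+y'_X\,\bar\psi_{L,i+2}\Phi_{k(X)}\psi_{R,i+1}\big)O_{X,i}\Big]+\text{h.c.}
\end{aligned} \tag{4}
$$

The exchange $2\leftrightarrow3$ reverses the cyclic order. CP therefore maps each diagonal operator to its own conjugate, and each off-diagonal operator to the conjugate of its partner. This gives

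$$
y_a,y_c\in\mathbb R,\qquad y_b'=y_b^*,\qquad y_d'=y_d^*.
$$

Let $o_X$ be the nonzero component of $\langle O_X\rangle/\Lambda^3$. In the vacuum (3),

$$
Y_1+Y_2=\begin{pmatrix}0&y_d\,o_d&0\\ y_d^*\,o_d&y_c\,o_c&y_b\,o_b\\ 0&y_b^*\,o_b&y_a\,o_a\end{pmatrix}, \tag{5}
$$

where the entries labeled $X$ belong to $Y_{k(X)}$ only.

The numbers $o_a,o_c$ are real, and $o_b$ is real or imaginary. Multiply the first column by $o_d^*/o_d$ and, if $o_b$ is imaginary, the third column by $-1$. Both $Y_1$ and $Y_2$ are then Hermitian. These rephasings do not depend on the $y_X$, which remain free in every sector. Since $v_2/v_1$ is real, we have proved the following.

**Theorem 2.** *For each of the fifteen cases, the symmetry of Sec. II A enforces that case completely in all fermion sectors.*

In particular, the model reproduces every set of masses and mixings that the ansatz (1) can describe. The next Yukawa operators contain five flavons, and the next terms in the potential have dimension six. Corrections thus start at relative order $\langle\varphi\rangle^2/\Lambda^2$.

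### D. Renormalizable completion

An expansion in $1/\Lambda$ is poorly suited to the top quark. We avoid it by generating Eq. (4) through mixing with heavy doublets, in the spirit of Ref. [14].

In each sector we add electroweak doublets $H\sim\mathbf 3$, $K\sim\mathbf 3_r$ and $\Phi_X\sim\mathbf 1$, with the hypercharge of the Higgs field of that sector. All are odd under the A3 generator of their sector, and $\Phi_X\to u_X^{-1}\Phi_X$ under A1. The only renormalizable Yukawa couplings are

$$
-\mathcal L_Y=\sum_i\big[y\,\bar\psi_{Li}K_i\psi_{Ri}+z\,\bar\psi_{L,i+1}H_i\psi_{R,i+2}+z^*\bar\psi_{L,i+2}H_i\psi_{R,i+1}\big]+\text{h.c.},
$$

with $y$ real. In the vacuum (3), the only terms that mix different doublets are (Appendix C)

$$
\sum_{X=a,c}\mu_X(K^\dagger\varphi_X)\Phi_X+\sum_{X=b,d}\mu_X(H^\dagger\varphi_X)\Phi_X+\sum_X\lambda_X\Phi_X^\dagger\Phi_{k(X)}s_Xt_X+\text{h.c.} \tag{6}
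$$

CP makes $\mu_X$ and $\lambda_X$ real. The doublet mass matrix thus has one block containing $\Phi_1$ and another containing $\Phi_2$. Each $X$ attaches a chain to its own block,

$$
\Phi_{k(X)}\ \text{—}\ \Phi_X\ \text{—}\ L_X,\qquad (L_a,L_b,L_c,L_d)=(K_3,H_1,K_2,H_3).
$$

The components $K_1$ and $H_2$, which would fill the zeros, mix with nothing.

Choose the masses so that each of the two blocks has one light doublet, and let $\xi_k>0$ be its component along $\Phi_k$. The eigenvector equations for $\Phi_X$ and $L_X$ give its component along $L_X$:

$$
\theta_X=\xi_{k(X)}\,\frac{\mu_X\lambda_X\langle O_X\rangle}{m_{\Phi_X}^2m_{L_X}^2-\mu_X^2|\langle\varphi_X\rangle|^2}.
$$

Here the diagonal masses are measured from the light eigenvalue. Each $\theta_X$ is a real multiple of $\langle O_X\rangle$. We therefore recover Eq. (5) with $o_X\to\theta_X$, $y_a=y_c=y$ and $y_b=y_d=z$.

**Theorem 3.** *At tree level, the Yukawa matrices of the two light doublets have exactly the form of the chosen case, for any size of the mixings $\theta_X$.*

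The four moduli are independent, and $\theta_a$ may be of order one. The two phases that enter the CKM matrix are set by $\arg z^U-\arg z^D$ and by the relative phase of $\langle s_d^U\rangle$ and $\langle s_d^D\rangle$. The latter is continuously adjustable (Appendix B).

Theorem 3 concerns $Y_1$ and $Y_2$. Quartic couplings of the heavy doublets can induce a relative phase between $v_1$ and $v_2$. In the completion its absence is an assumption, as it is in Ref. [4].

## III. Constraints on the flavor group

### A. Dihedral groups

Consider the $D_4$ assignment of Ref. [4]. The first family is a trivial singlet, and the other two families and the flavon $\eta$ are doublets. The Higgs field $\Phi_1$ couples to the doublet contraction $x_1y_2-x_2y_1$, and $\Phi_2$ to $x_1y_1-x_2y_2$. To first order in a real $\langle\eta\rangle$,

$$
Y_1=\begin{pmatrix}0&p'\eta_2&-p'\eta_1\\ p\,\eta_2&0&g\\ -p\,\eta_1&-g&0\end{pmatrix},\qquad
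Y_2=\begin{pmatrix}0&q'\eta_1&-q'\eta_2\\ q\,\eta_1&h&0\\ -q\,\eta_2&0&-h\end{pmatrix},
$$

with independent coefficients $g,h,p,p',q,q'$. For $\eta\ne0$ the symmetry does not remove the $(1,3)$ entry from both matrices. It also does not relate $M_{12}$ to $M_{21}$. No other assignment repairs this.

**Theorem 4.** *If $G$, with or without CP, enforces any of the cases, then $\psi_L$ and $\psi_R$ are irreducible triplets of $G$.*

The proof is in Appendix D. Dihedral groups have no irreducible triplets, so all of them are excluded, whatever flavons and Abelian factors are added.

The same argument shows why the truncation in our definition is needed. With $T=\sum_kY_kY_k^\dagger$, the higher-order coupling $(1+\lambda T)Y_k$ is allowed by every symmetry. It preserves the texture for all real $\lambda$ only if $T_{11}=T_{22}$, which fails for $b\neq0$. No symmetry of this kind protects the texture to all orders.

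### B. Groups of order below 48

We now make two standard assumptions, both satisfied by the model of Sec. II:

- **(a)** The direction of each flavon VEV is fixed by symmetry. That is, it spans a one-dimensional common eigenspace of a subgroup of $G$.
- **(b)** CP does not exchange different flavon multiplets.

**Theorem 5.** *Let $G=G_0\times A$, with $A$ Abelian and $|G_0|<48$. If a case is enforced, with or without CP, then $G_0=S_4$, the entries $a$ and $c$ belong to the same doublet, and the ratio $M_{23}/M_{32}$ is fixed. In particular, no case is enforced completely.*

The proof is in Appendix E. It uses (a) and (b) only for the groups built on $T_7$ and $T_{13}$.

The $S_4$ exception does occur. Let $\psi_L,\psi_R$ be vectors of the rotation group of the cube, with axes $\hat x,\hat y,\hat z$. Put $n=(\hat x+i\hat y)/\sqrt2$, $(f_1,f_2,f_3)=(\hat z,n,n^*)$ and $E_{ij}=f_if_j^T$. Take four complex flavons, in the representations $\mathbf 2,\mathbf 3',\mathbf 3,\mathbf 3'$, with VEVs

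$$
\begin{aligned}
\hat x\hat x^T-\hat y\hat y^T&=E_{22}+E_{33},& i(\hat x\hat y^T+\hat y\hat x^T)&=E_{22}-E_{33},\\
\hat x\hat y^T-\hat y\hat x^T&=i(E_{23}-E_{32}),& \hat zn^T+n\hat z^T&=E_{12}+E_{21}.
\end{aligned}
$$

Each is a nondegenerate eigenvector of the quarter turn about $\hat z$, so (a) holds. A $Z_3$ acting oppositely on $\psi_R$ and on the flavons leaves one dimension-five operator per flavon. Ordinary CP makes the four coefficients real, which gives the texture (1). A $Z_2$ then assigns $b$, $d$ and the pair $(a,c)$ to either doublet.

This enforces the seven cases in the first row of Table I. We have not constructed a scalar potential for this example. Together with Theorems 2 and 5, it establishes Table I.

## IV. Conclusions

The Yukawa matrices of the 2HDM-Tx can be derived from a horizontal symmetry, although not from a dihedral one. The group $\Delta(48)$, with Abelian shaping symmetries and generalized CP, enforces each of the fifteen splittings with all parameters free. The alignment follows from the potential, and a renormalizable completion accommodates the top quark. For case 15, the $h\to\tau\mu$ benchmark of Ref. [4], no smaller non-Abelian factor suffices under assumptions (a) and (b).

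The lower bounds do not cover left-right gauge theories, or messenger sectors that generate only selected contractions. We have not minimized the shaping group or computed loop corrections. The model does not explain the mass hierarchy, and we have not addressed the 95 and 152 GeV excesses or the collider projections of Ref. [4].

## Appendix

### A. Proof of the selection rules

In a flavon monomial, call the pair $(X,f)$ *odd* if $t_X^f$ occurs to an odd power. By A2, these are exactly the pairs for which $s_X^f$ occurs to an odd power. By A1, the power of $\varphi_X$ has the parity of the number of odd pairs with that $X$. The degree of the monomial therefore has the parity of the total number of odd pairs. By A3, the number of odd pairs in sector $f$ is odd if the monomial multiplies $\psi_R^f$, and even otherwise.

*Yukawa operators.* The degree is odd and at least three. In degree three the monomial is $O_X^f$ or its conjugate. The conjugates of $O_b$ and $O_d$ cannot couple, by Eq. (2), and A4 selects the doublet. This gives Eq. (4).

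*Potential.* The degree is even. A monomial with an odd pair has two of them in one sector, say $(X,f)$ and $(Y,f)$. It contains $s^f_Xt^f_Xs^f_Yt^f_Y$, together with $\varphi_X$ or a further odd pair, so its degree is at least six.

In renormalizable terms, every singlet and each of $\varphi_a,\varphi_c$ therefore occurs to an even power. By A4, so does $\Phi_2$. By A1, the net power of $\varphi_b$ equals that of the $s_b^f$ modulo 4. If it were 2, the term would be $\varphi_b\varphi_bs_bs_b$ up to conjugations, but Eq. (2) contains no singlet. The same holds for $d$. This proves the accidental symmetries of Sec. II B.

### B. Proof of Theorem 1

Start from the invariant potential

$$
\begin{aligned}
V_0={}&\sum_F(F^\dagger F-w_F^2)^2+\sum_X\sum_{i<j}|\varphi_{Xi}|^2|\varphi_{Xj}|^2+\sum_{(X,Y)}\sum_i|\varphi_{Xi}|^2|\varphi_{Yi}|^2\\
&+\sum_{X=b,d}\sum_i(\mathrm{Im}\,\varphi_{Xi}^2)^2+\sum_f\big[\mathrm{Im}(s_b^f)^2\big]^2+\big[\mathrm{Im}(s_d^D)^2\big]^2\\
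&+\sum_{f\ne D}\big[\mathrm{Re}(s_d^f)^2-\rho_f\,\mathrm{Re}(s_d^D)^2\big]^2+|\Phi_1^Ti\sigma_2\Phi_2|^2+(\mathrm{Im}\,\Phi_1^\dagger\Phi_2)^2 .
\end{aligned}
$$

Here $F$ runs over all scalar multiplets, and $(X,Y)$ over $(a,b),(a,c),(b,c),(b,d),(c,d)$. We take $w_F>0$, equal for all singlets, and $|\rho_f|<1$.

Every term is nonnegative. At a zero of $V_0$ each triplet lies along an axis. The axes of $a,b,c$ are distinct, and that of $d$ coincides with that of $a$. A cyclic permutation and CP bring them to the form (3). Moreover, $\varphi_{b1}^2$, $(s_b^f)^2$ and $v_2/v_1$ are real, and $\cos(2\arg s_d^f)=\pm\rho_f$ for $f\ne D$.

Modulo gauge transformations there are finitely many zeros, and the Hessian is positive definite at each. The second sum in $V_0$ lifts the transverse triplet components, and the first lifts the radial modes. The remaining terms lift the phases and the charged scalar. The quartic part of $V_0$ is also positive definite.

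Now change all allowed couplings by small arbitrary amounts. The global minimum stays close to a zero of $V_0$. By the implicit function theorem there is exactly one critical point near that zero, modulo gauge transformations. It is therefore invariant under every symmetry of the new potential that fixes the zero. Electromagnetism is one such symmetry.

Combine each element of $N$ with the accidental rephasings of the $\varphi_X$ that restore their four nonzero components. These transformations fix the zero. The three components of each triplet carry distinct characters of $N$, so the only invariant configurations are those of Eq. (3). The alignment is thus exact.

On the subspace (3), the phases of $\varphi_b$ and $s_b^f$ enter only through $\varphi_{b1}^4$, $(s_b^f)^2(s_b^g)^2$, $(s_b^f)^2(s_b^{g*})^2$ and their conjugates. The relative phase of the doublets enters only through $(\Phi_1^\dagger\Phi_2)^2$. CP makes all these coefficients real.

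The restricted potential is thus invariant under conjugation of $\varphi_b$ and the $s_b^f$, and separately under conjugation of the doublets. Combined with sign changes, these operations fix the zero. Hence $\varphi_{b1}^2$, $(s_b^f)^2$ and $v_2/v_1$ remain real. ∎

The same proof applies with the doublets omitted, which is the form used in Sec. II D.

### C. Proof of Eq. (6)

A renormalizable term bilinear in the doublets contains a flavon monomial $m$ of degree at most two. All doublets are neutral under A2. Up to conjugations, $m$ is therefore $s_X^ft_X^f$, the square or squared modulus of a singlet, or a product of at most two triplets.

The monomial $s_X^ft_X^f$ is odd under A3 in sector $f$ only. It joins a $\Delta(48)$ singlet of that sector to $\Phi_1$ or $\Phi_2$. Then A1 and A4 select the last term of Eq. (6).

Every other $m$ is even under A3 and A4. It multiplies $\Phi_k^\dagger\Phi_k$ or two doublets of the same sector. Such a bilinear has A1 phase $1$ or $u_X^{\pm1}$, which excludes $s_X^2$ and $\varphi_X^2$ for $X=b,d$. Three possibilities remain:

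- If $m$ is a single triplet, A1 and $\Delta(48)$ give the first two terms of Eq. (6).
- If $m$ contains two different triplets, it joins $\Phi_X$ to $\Phi_Y$ through $\varphi_a\cdot\varphi_c$ or $\varphi_b^\dagger\varphi_d$. Both vanish in the vacuum (3).
- Otherwise $m$ is neutral under the shaping group and $N$-invariant in the vacuum. It gives only diagonal masses, because the $\Phi_X$ have distinct charges and the six components of $H,K$ carry distinct characters of $N$. ∎

### D. Proof of Theorem 4

Let $f_i$ and $e_j$ be the left- and right-handed basis vectors of the Definition, and write $E_{ij}=f_ie_j^\dagger$. Condition 1 implies

$$
Me_1\propto f_2,\qquad f_1^\dagger M\propto e_2^\dagger,\qquad |M_{12}|=|M_{21}|,\qquad |M_{23}|=|M_{32}|. \tag{7}
$$

By condition 2 we can choose $M$ with $a,b,d\ne0$, and this $M$ is invertible.

Let $T$ act on $\psi_L$ and commute with $G$ and with CP, if present. Then $T^\dagger$ does too. For real $\lambda$, the matrices $(1+\lambda T)M$ and $(1+\lambda T^\dagger)M$ arise from other values of the coefficients, so they obey Eq. (7). The first two relations show that $T$ and $T^\dagger$ preserve the lines through $f_2$ and $f_1$. Thus $T=\mathrm{diag}(t_1,t_2,t_3)$. The last two relations give

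$$
|1+\lambda t_1|=|1+\lambda t_2|=|1+\lambda t_3|.
$$

Without CP, $\lambda$ may be complex, and the $t_i$ are equal. With CP, each $t_i$ equals $t_1$ or $t_1^*$. The spectrum of $T$ is then closed under conjugation, with multiplicities, so one of its three eigenvalues is real. Again the $t_i$ are equal.

Conjugation by CP is an antilinear involution of the commutant of $G$, so the CP-invariant $T$ span that commutant over $\mathbb C$. It therefore contains only scalars, and $\psi_L$ is irreducible by Schur's lemma. Transposition gives the result for $\psi_R$. ∎

### E. Proof of Theorem 5

Let $S$ be the complex span of the allowed matrices $M$, and $S_k$ that of the allowed $Y_k$. Let $\mathcal E$ be the algebra of linear maps on $3\times3$ matrices that commute with the action $M\to U_LMU_R^\dagger$ of $G$.

A CP-invariant element of $\mathcal E$ turns each allowed operator into another with the same fields. Such elements span $\mathcal E$ over $\mathbb C$. Hence **$S$ and $S_k$ are invariant under $\mathcal E$**.

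All matrices in $S$ vanish at the positions $11,13,31$. By condition 2, $S$ contains $E_{22}$, $E_{33}$, a matrix $B$ supported exactly on $\{23,32\}$, and a matrix supported exactly on $\{12,21\}$.

**Lemma.** *If $X_L,X_R$ are unitary and $X_LSX_R^\dagger=S$ or $X_LS^TX_R^\dagger=S$, then both are diagonal.*

*Proof.* Apply the four matrices above to a nonzero vector $e=(x_1,x_2,x_3)$, and use the three zeros. The space $Se$ has dimension 3 if $x_2\ne0$, dimension 2 if $x_2=0$ and $x_3\ne0$, and dimension 1 otherwise. The same holds for $S^T$. Thus $X_R$ preserves the line through $e_1$ and the plane spanned by $e_1,e_3$. Being unitary, it is diagonal. Taking adjoints gives the claim for $X_L$. ∎

By Theorem 4, $G_0$ has an irreducible triplet. The groups of order below 48 with this property are [15]:

- $A_4$, $T'$, $A_4\times Z_2$, $A_4\times Z_3$ and $Z_2^2\rtimes Z_9$;
- $\Delta(27)$ and $Z_9\rtimes Z_3$;
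- $T_7$, $T_7\times Z_2$ and $T_{13}$, where $T_p=Z_p\rtimes Z_3$;
- $S_4$.

Except for $S_4$, each has a normal subgroup $N_0$ of index three from which all its triplets are induced. In the induced basis $N_0$ is diagonal, with three distinct characters, and the other elements permute the axes cyclically.

Let $Z_L,Z_R$ equal $\mathrm{diag}(1,\omega,\omega^2)$ in that basis, with $\omega=e^{2\pi i/3}$. Both transform with the same character of $G_0/N_0$, so $M\to Z_LMZ_R^\dagger$ belongs to $\mathcal E$. By the Lemma, the texture basis is the induced basis, up to order and phases.

The nine matrix positions then split into three $G$-orbits. Each orbit is a *transversal*, with one position in every row and column. The only transversal that avoids the zeros is $\{12,21,33\}$.

*Groups of order 27.* There is a second choice of $N_0$. Its matrix $Z_L'$ transforms with a different character from each of $1,Z_L,Z_L^2$. These three span the diagonal matrices, so $Z_L'$ is not diagonal. This contradicts the Lemma.

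*Groups of the $A_4$ family.* Any two triplets differ by a character, so up to a character the matrices decompose as $\mathbf 1+\mathbf 1'+\mathbf 1''+\mathbf 3+\mathbf 3$. One transversal carries the three singlets, each of which has three nonzero entries. This transversal meets the second row, where $S$ can fill every position. Projecting, we find that $S$ contains one of the singlets. The transversal must therefore be $\{12,21,33\}$.

The other two transversals, $\{11,23,32\}$ and $\{13,22,31\}$, carry equivalent triplets. Their intertwiner belongs to $\mathcal E$ and maps single entries to single entries, because it preserves the characters of $N_0$. It sends $B$ to a matrix with two nonzero entries among $\{13,22,31\}$, which violates a zero.

*Groups of the $T_p$ family.* Write all triplets in their induced bases. The invariant operators are spanned by cyclic sums of three monomials. By (a), each triplet flavon has either one nonzero component or three of equal modulus. In the vacuum, a cyclic sum therefore fills at most one position or a whole transversal.

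CP acts on $Z_p$ by an automorphism that conjugates the fermion triplets. After composition with a group element, this automorphism is inversion. By (b), CP then maps each triplet component to its own conjugate, up to a phase. It can only relate operators with the same triplet components, and these fill the same positions.

A transversal through $23$ contains a zero. Any coupling that produces $M_{23}$ must therefore produce that entry alone. This contradicts $|M_{23}|=|M_{32}|$.

*The group $S_4$.* Both triplets are the vector representation up to a character. In Cartesian components, $\mathcal E$ contains transposition, the projection onto the diagonal, and the projection onto the unit matrix. The Lemma applied to transposition gives $e_j\propto f_j^*$. After rephasing, $E_{ij}=f_if_j^T$.

Write $n=f_2$. The Cartesian diagonal part of $E_{22}$ is $\delta=\mathrm{diag}(n_1^2,n_2^2,n_3^2)$, and it lies in $S$. Hence $\delta f_1^*=\kappa n$ for some $\kappa$, that is, $n_if_{1i}^*=\kappa$ whenever $n_i\neq0$. Summing over these $i$ and using $f_1^\dagger n=0$ gives $\kappa=0$. The vectors $f_1$ and $n$ therefore have disjoint supports.

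It follows that the unit matrix does not map $e_1=f_1^*$ to a multiple of $f_2$, so it is not in $S$. Every matrix in $S$ is then traceless in Cartesian components, and in particular $n^Tn=0$. A null vector has at least two nonzero components. Up to phases and a relabeling of the axes, we conclude that

$$
f_1=\hat z,\qquad f_2=(\hat x+i\hat y)/\sqrt2,\qquad f_3=f_2^*.
$$

Now $\delta\propto E_{22}+E_{33}$. Since $S_k$ is invariant under $\mathcal E$, the doublet that carries $c$ also carries $a$. Finally, tracelessness reads $M_{23}+M_{32}=0$, which fixes the ratio of these entries. ∎
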